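\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{Stability of direct images on Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
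A point of a generalized Hurwitz space is a branched covering $\beta:X\to Y$ of a fixed compact Riemann surface $Y$ of genus $g$. Beauville conjectured that the direct image of a generic vector bundle on $X$ is semistable if $g=1$, and stable if $g>1$. We show that the conjecture is false. Every elliptic curve has simple coverings for which all bundles of a certain rank and degree have unstable direct image. In fact, the conjecture holds for all coverings of an elliptic curve $Y$ by a given $X$ if and only if the Jacobian of $X$ does not map onto $Y\times Y$. In the positive direction, for every $g\geq1$ we prove the conjecture at every point of the Hurwitz space of simple $n$-sheeted coverings with more than $gn^2/2$ branch points. The proof uses determinant line bundles to bound a correspondence between $X$ and $Y$ that any exception must carry.
\end{abstract}

\maketitle \tableofcontents

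\section{Introduction}

\subsection{Hurwitz spaces}

Let $Y$ be a compact Riemann surface. A holomorphic covering $\beta:X\to Y$ of degree $n$, with $X$ connected, is called \emph{simple} if each fiber has at least $n-1$ points. Hurwitz \cite{hu} organized the simple coverings of the sphere with $b$ branch points into a complex manifold. For an arbitrary $Y$ one obtains the generalized Hurwitz space $\cH^{n,b}(Y)$. Axelsson, Biswas and Schumacher \cite{abs} constructed a K\"ahler form on this space and identified it with the curvature of a determinant line bundle. The curvature of their metric was studied by Naumann \cite{na}.

Each point of the Hurwitz space also links the vector bundles on two curves, because a bundle $V$ of rank $r$ on $X$ has a direct image $\beta_*V$ of rank $rn$ on $Y$. Beauville, Narasimhan and Ramanan \cite{bnr} showed that, for a suitable spectral covering, almost every stable bundle of rank $n$ on $Y$ is the direct image of a line bundle. They used this to compute the sections of the determinant line bundle on the moduli space of bundles. For an arbitrary covering, the first question is whether the direct image defines a map between moduli spaces at all. We write $p(Z)$ for the genus of a curve $Z$.

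\begin{conjecture}[Beauville \cite{be}]
Let $\beta:X\to Y$ be a finite covering, and let $V$ be a generic vector bundle on $X$ of any given rank and degree. Then $\beta_*V$ is semistable if $p(Y)=1$, and stable if $p(Y)>1$.
\end{conjecture}

Beauville proved this for unramified coverings, for coverings whose degree is small compared with $p(Y)$, and for line bundles of small Euler characteristic. Mehta and Pauly \cite{mp} treated the analogous question for the Frobenius morphism. Coskun, Larson and Vogt \cite{clv} proved the conjecture for a \emph{general} point of every component of $\cH^{n,b}(Y)$. Our subject is what happens at the remaining points.

\subsection{Description of results}

The conjecture is false, and we are not aware of an earlier counterexample. Let $Y$ be any elliptic curve, let $X\subset Y\times Y$ be a smooth curve of bidegree $(c,c)$, and let
$$
\beta(y_1,y_2)=y_1+my_2,\qquad m>c .
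$$
Then \emph{every} line bundle of degree $c^2-cm-1$ on $X$ has an unstable direct image. Such examples exist in all ranks, and they can be chosen to be simple coverings (Theorem~\ref{th:simple}). They reflect a general fact: for a fixed curve $X$ and a fixed rank, all but finitely many of the primitive coverings of elliptic curves by $X$ violate the conjecture (Theorem~\ref{th:almostall}). We deduce that the conjecture holds for all coverings of an elliptic curve $Y$ by $X$ precisely when the Jacobian $J(X)$ does not map onto $Y\times Y$ (Theorem~\ref{th:dich}).

The positive results hold for every $Y$ of genus $g\geq1$. In Section~\ref{se:det} we show, using determinant line bundles, that if the generic direct image is not polystable, then there is a homomorphism $J(X)\to J(Y)$ of bounded size that does not factor through the norm map (Theorem~\ref{th:chi}). In Section~\ref{se:indec} we prove that the generic direct image under an arbitrary covering is indecomposable if $g>1$ (Theorem~\ref{th:indec}). These two facts give the conjecture, in all ranks and degrees, at \emph{every} point of $\cH^{n,b}(Y)$ as soon as
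$$
b>gn^2/2
$$
(Theorem~\ref{th:many}). So for given $Y$ and $n$, only finitely many Hurwitz spaces can contain an exception. The same facts give the conjecture, for any number of branch points, when the kernel of the norm map is connected and has no isogeny factor in common with $J(Y)$ (Theorem~\ref{th:crit}).

Two questions remain open. For $g>1$ we do not decide the conjecture for those coverings that carry a homomorphism as in Theorem~\ref{th:chi}. For $g=1$ the examples of Theorem~\ref{th:simple} have up to about $2n^{2/3}$ branch points, and we do not know the true threshold between this number and $n^2/2$.

The counterexamples adapt Raynaud's construction of bundles without a theta divisor \cite{ra}. The new point is that, by Diophantine approximation in the N\'eron--Severi group, such bundles can be pulled back from an elliptic curve.

\section{The canonical filtration of a direct image}\label{se:filt}

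Throughout, $\beta:X\to Y$ is a holomorphic covering of degree $n$ between compact connected Riemann surfaces, with $p(X)>1$ and $g=p(Y)\geq1$. It need not be simple. Let $U(r,d)$ be the moduli space of stable bundles of rank $r$ and degree $d$ on $X$. This space is smooth and irreducible, and the fibers of $\det:U(r,d)\to\Pic^d(X)$ are unirational \cite{se}. A \emph{generic} bundle is a member of a suitable dense Zariski open subset of $U(r,d)$.

We begin with some notation for Jacobians, cf.\ \cite{acgh}. The principal polarization $\Theta_Z$ of $J(Z)=\Pic^0(Z)$ is represented by the flat K\"ahler form $\frac{\sqrt{-1}}2\sum_j dz_j\wedge d\bar z_j$, where the $dz_j$ restrict to an orthonormal basis of $H^0(Z,K_Z)$. A homomorphism $\varphi$ between Jacobians has a dual homomorphism $\varphi^\dagger$, whose differential is the adjoint of that of $\varphi$. We put
$$
\|\varphi\|^2=\tr(\varphi\varphi^\dagger),
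$$
the trace being taken on the complex tangent space. The norm map $\Nm_\beta:J(X)\to J(Y)$ is dual to $\beta^*$, and $\Nm_\beta\circ\,\beta^*=n$. Hence $\|\varphi\circ\Nm_\beta\|^2=n\|\varphi\|^2$.

A holomorphic map $h$ from a compact Riemann surface $B$ to $\Pic(Z)$ induces a homomorphism $h_*:J(B)\to J(Z)$, and
\begin{equation}\label{eq:deg}
\deg h^*\Theta_Z=\sum_j\|h^*dz_j\|^2_{L^2}=\|h_*\|^2 .
\end{equation}
Suppose that $h$ is given by a line bundle on $Z\times B$, and let $\xi$ be the component of its Chern class in $H^1(Z)\otimes H^1(B)$. Then \cite[Chapter~VIII, \S2]{acgh}
\begin{equation}\label{eq:xi}
\xi^2=-2\|h_*\|^2 .
\end{equation}

Let $E$ be a vector bundle on $Y$. The sum of its stable subbundles of maximal slope is a polystable subbundle $E_1$. Repeating this construction with $E/E_1$, and so on, we get the \emph{canonical filtration}
$$
0=E_0\subset E_1\subset\cdots\subset E_\ell=E .
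$$
The quotients $G_i=E_i/E_{i-1}$ are polystable, of ranks $k_i$ and slopes $\mu_1\geq\cdots\geq\mu_\ell$. The filtration is compatible with tensoring by line bundles, and $\ell=1$ if and only if $E$ is polystable. Being unique, it is defined over the generic point of any irreducible algebraic family of bundles. So it varies algebraically over a dense open subset of the base.

We apply this to $E=\beta_*V$. On a dense open subset $U^0\subset U(r,d)$ the numbers $\ell$, $k_i$ and $\mu_i$ are constant, and $\delta_i(V)=\det G_i$ defines a morphism $\delta_i:U^0\to\Pic(Y)$.

\begin{lemma}\label{le:chi}
There are homomorphisms $\chi_i:J(X)\to J(Y)$ such that
\begin{equation}\label{eq:chi}
\delta_i(V\otimes L)=\delta_i(V)\otimes\chi_i(L)^{\otimes r}
\end{equation}
whenever $L\in J(X)$ and both $V$ and $V\otimes L$ lie in $U^0$. The numbers $\kappa_i=k_i/r$ are positive integers with sum $n$, and $\chi_i\circ\beta^*=\kappa_i$.
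\end{lemma}

\begin{proof}
A rational map from a smooth variety to an abelian variety is everywhere defined, and it is constant on unirational subvarieties. So $\delta_i$ is the composition of $\det$ with a morphism $\Pic^d(X)\to\Pic(Y)$. Up to translations this morphism is a homomorphism $\chi_i$, which gives \eqref{eq:chi}.

For $M\in J(Y)$ we have $\beta_*(V\otimes\beta^*M)=\beta_*V\otimes M$. Therefore $\delta_i(V\otimes\beta^*M)=\delta_i(V)\otimes M^{\otimes k_i}$, that is, $r\chi_i\circ\beta^*=k_i$. A rational number that acts as an endomorphism of $J(Y)$ is an integer. Finally, $\sum k_i=rn$.
\end{proof}

Unramified coverings are harmless.

\begin{lemma}\label{le:etale}
Let $\rho:Y_0\to Y$ be unramified, and let $E$ be a bundle on $Y_0$. If $E$ is polystable, then so is $\rho_*E$. If $E$ is not semistable, then neither is $\rho_*E$.
\end{lemma}

\begin{proof}
By the theorem of Narasimhan and Seshadri \cite{ns}, a bundle is polystable if and only if it has a Hermite--Einstein metric. Such a metric on $E$, taken with respect to the pull back of a K\"ahler form on $Y$, induces one on $\rho_*E$. The second statement holds because $\rho_*$ is exact and divides all slopes by $\deg\rho$.
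\end{proof}

\section{Determinant line bundles and the size of $\chi_1$}\label{se:det}

Let $B$ be a compact Riemann surface. On $Y\times B$ we have the classes $\sigma=[\{y\}\times B]$ and $\tau=[Y\times\{t\}]$. For a torsion free sheaf $\cG$ of rank $k$ we write
\begin{equation}\label{eq:c1}
c_1(\cG)=k\mu\,\sigma-a\,\tau+\xi,\qquad \xi\in H^1(Y)\otimes H^1(B).
\end{equation}
Thus $\mu$ is the slope of $\cG$ on $Y\times\{t\}$, and $-a$ is its degree on $\{y\}\times B$.

The next lemma is a relative form of Bogomolov's inequality (cf.\ \cite{mo}). We include its proof by determinant line bundles. It rests on a theorem of Faltings \cite[Theorem~I.2]{fa}: for every semistable bundle $G$ on $Y$ there is a bundle $W\neq0$ with $H^0(Y,G\otimes W)=H^1(Y,G\otimes W)=0$.

\begin{lemma}\label{le:bog}
Assume that $\cG$ is semistable on $Y\times\{t\}$ for general $t$, and that $-\xi/k$ is the Chern class of a line bundle $\cN$. Then
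$$
\ch_2(\cG)\leq\frac{\xi^2}{2k}-\mu a .
$$
\end{lemma}

\begin{proof}
The sheaf $\cG'=\cG\otimes\cN$ has $c_1(\cG')=k\mu\sigma-a\tau$ and $\ch_2(\cG')=\ch_2(\cG)-\xi^2/2k$. Choose $W$ as in Faltings' theorem for a general fiber of $\cG'$. Its slope is $g-1-\mu$. Let $q:Y\times B\to B$ be the projection. Then $q_*(\cG'\otimes W)=0$, and $R^1q_*(\cG'\otimes W)$ is a torsion sheaf. So the determinant line bundle
$$
\lambda=\det R^\bullet q_*(\cG'\otimes W)
$$
has degree $\leq0$. By the Grothendieck--Riemann--Roch theorem,
$$
\deg\lambda=\operatorname{rk}W\cdot\bigl(\ch_2(\cG')-\mu\,c_1(\cG')\cdot\sigma\bigr)
=\operatorname{rk}W\cdot\bigl(\ch_2(\cG')+\mu a\bigr).\qedhere
$$
\end{proof}

\begin{theorem}\label{th:chi}
Suppose that $\beta_*V$ is not polystable for generic $V\in U(r,d)$. Then there are an integer $\kappa$ and a homomorphism $\chi:J(X)\to J(Y)$ with
$$
0<\kappa<n,\qquad \chi\circ\beta^*=\kappa,\qquad \|\chi\|^2\leq\kappa g .
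$$
Such a homomorphism is not of the form $\varphi\circ\Nm_\beta$ with $\varphi\in\End J(Y)$.
\end{theorem}

\begin{proof}
Since $\ell\geq2$, the pair $\chi=\chi_1$, $\kappa=\kappa_1$ of Lemma~\ref{le:chi} has the first two properties. If $\chi=\varphi\circ\Nm_\beta$, then $n\varphi=\kappa$, which is impossible for $0<\kappa<n$. It remains to bound $\|\chi\|$.

Let $h:B\to J(X)$ be a holomorphic map whose image contains the origin. We claim that
\begin{equation}\label{eq:main}
\sum_{i=1}^\ell\frac{\|\chi_i\circ h_*\|^2}{\kappa_i}\leq\|h_*\|^2 .
\end{equation}
Both sides are quadratic in $h$, so we may replace $h$ by $(rn)!\,h$. Let $\cL$ be a line bundle on $X\times B$ that induces $h$ and has degree zero on the curves $\{x\}\times B$. Take $V\in U^0$, and put
$$
\cE=(\beta\times\mathrm{id})_*(V\otimes\cL).
$$
For general $y$, the restriction of $\cE$ to $\{y\}\times B$ is a direct sum of line bundles of degree zero. The Grothendieck--Riemann--Roch theorem and \eqref{eq:xi} give
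$$
\ch_2(\cE)=\tfrac r2\,c_1(\cL)^2=-r\|h_*\|^2 .
$$

For general $t\in B$ the bundle $V\otimes h(t)$ lies in $U^0$. The canonical filtrations of the general fibers extend to a filtration of $\cE$ by saturated subsheaves $\cE_i$. Write the Chern class of $\cG_i=\cE_i/\cE_{i-1}$ as in \eqref{eq:c1}, with coefficients $\mu_i$, $a_i$ and $\xi_i$. By \eqref{eq:chi}, the class $\xi_i$ belongs to the map $r\chi_i\circ h$. Hence
$$
\xi_i^2=-2r^2\|\chi_i\circ h_*\|^2,
$$
and $\xi_i/k_i$ is the class of a line bundle because $h$ is divisible by $(rn)!$.

The degree of $\cE_j$ on a general curve $\{y\}\times B$ is at most zero. So $a_1+\cdots+a_j\geq0$, with equality for $j=\ell$. Therefore
$$
\sum_i\mu_ia_i=\sum_{j<\ell}(\mu_j-\mu_{j+1})(a_1+\cdots+a_j)\geq0 .
$$
Applying Lemma~\ref{le:bog} to each $\cG_i$, we get
$$
-r\|h_*\|^2=\sum_i\ch_2(\cG_i)\leq-\sum_i\frac{r^2}{k_i}\|\chi_i\circ h_*\|^2 ,
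$$
which is \eqref{eq:main}.

Now take $B=Y$ and $h(y)=\chi^\dagger(\cO_Y(y-y_0))$, so that $h_*=\chi^\dagger$. The first term of \eqref{eq:main} gives $\tr\bigl((\chi\chi^\dagger)^2\bigr)\leq\kappa\|\chi\|^2$. The hermitian operator $\chi\chi^\dagger$ acts on a space of dimension $g$. By the Cauchy--Schwarz inequality, $\tr\bigl((\chi\chi^\dagger)^2\bigr)\geq\|\chi\|^4/g$. Hence $\|\chi\|^2\leq\kappa g$.
\end{proof}

\section{Indecomposability of the direct image}\label{se:indec}

To pass from polystability to stability we must exclude direct sums. This can be done for all coverings. The idea is to apply elementary modifications to the two summands independently of each other.

\begin{theorem}\label{th:indec}
If $g>1$, then $\beta_*V$ is indecomposable for generic $V\in U(r,d)$.
\end{theorem}

\begin{proof}
Assume the contrary. Over a dense open subset of the base of a family, the endomorphism algebras of the bundles $\beta_*V$ form a vector bundle. The variety of nontrivial idempotents in it dominates the base. By generic smoothness it has a local holomorphic section. So there is a ball $S\subset U(r,d)$, with universal family $\cV$, over which the direct images split holomorphically:
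$$
\beta_*\cV_s=F_s\oplus Q_s,\qquad F_s\neq0,\quad Q_s\neq0 .
$$
Let $V$ be the bundle at the center of $S$. Consider the holomorphic maps $\delta_F(s)=\det F_s$ and $\delta_Q(s)=\det Q_s$ from $S$ to $\Pic(Y)$.

We first show that both have nonzero differential at $V$. For $M\in J(Y)$ near the origin, let $s(M)\in S$ be the point $V\otimes\beta^*M$. Then $F_{s(M)}\otimes M^{-1}$ is a direct summand of $\beta_*V$. By the Krull--Schmidt theorem there are only finitely many such summands up to isomorphism. So, by continuity,
$$
\delta_F(s(M))=\delta_F(s(0))\otimes M^{\otimes\operatorname{rk}F}.
$$
The same argument applies to $Q$.

The tangent space of $S$ at $V$ is $H^1(X,\End V)$. A nonzero component of $d\delta_F$ is given, by Serre duality, by a nonzero section $\theta_F\in H^0(X,\End V\otimes K_X)$. In the same way we get $\theta_Q\neq0$. Choose a point $x\in X$ and a vector $v\in V_x$ with
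$$
\theta_F(x)v\neq0\qquad\text{and}\qquad\theta_Q(x)v\neq0 .
$$
Let $z$ be a coordinate centered at $x$. Let $V'\supset V$ be the bundle whose sections may have a simple pole at $x$ with residue in the line of $v$.

The subsheaves $V_t\subset V'$ of colength one are parameterized by a projective bundle over $X$. Let $T$ be a small ball around the point $t_0$ with $V_{t_0}=V$. The family over $T$ is induced by a map $T\to S$, and we write $F_t$, $Q_t$, $\delta_F(t)$ and $\delta_Q(t)$ for the induced objects. The tangent space of $T$ at $t_0$ is $\Hom(V,V'/V)$. The Kodaira--Spencer map sends it onto the classes of the principal parts $v\otimes e/z$ with $e\in V_x^*$. Such a class pairs with $\theta_F$ to give $e(\theta_F(x)v)$, and likewise for $\theta_Q$. Hence $\delta_F$ and $\delta_Q$ are both nonconstant on $T$.

For $t,t'\in T$ consider the natural homomorphism
$$
F_t\oplus Q_{t'}\longrightarrow\beta_*V' .
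$$
At $(t_0,t_0)$ it is injective with cokernel of length one. So its determinant is nonzero for all $(t,t')$, after shrinking $T$. This determinant is a section of the line bundle
$$
\det\beta_*V'\otimes\delta_F(t)^{-1}\otimes\delta_Q(t')^{-1},
$$
which has degree one. The line bundle therefore lies on the curve $Y\subset\Pic^1(Y)$.

Letting $t$ vary, we see that the translation by $\delta_Q(t_0)\otimes\delta_Q(t')^{-1}$ carries an infinite subset of $Y$ into $Y$. Hence it preserves $Y$. Letting $t'$ vary, we get infinitely many automorphisms of $Y$. This is impossible for $g>1$.
\end{proof}

\section{Coverings with many branch points}\label{se:many}

A homomorphism as in Theorem~\ref{th:chi} gives a map of small degree from $X$ to $J(Y)$. Together with $\beta$, this map bounds the ramification. The argument is a variant of the inequality of Castelnuovo and Severi.

\begin{lemma}\label{le:cs}
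Let $h:Z\to Y$ be a covering of degree $m>1$, whose ramification divisor has degree $b$. Let $v:Z\to J(Y)$ be a holomorphic map such that $(h,v)$ is birational onto its image. Then
$$
b\leq 2m\|v_*\|^2-2\|v_*\circ h^*\|^2 .
$$
\end{lemma}

\begin{proof}
Let $\Delta_Y$ and $\Delta_Z$ be the diagonals, and consider the reduced curve $C=(h\times h)^*\Delta_Y-\Delta_Z$ on $Z\times Z$. By the Riemann--Hurwitz formula,
$$
C\cdot\Delta_Z=m(2-2g)-(2-2p(Z))=b .
$$
Define $w:Z\times Z\to J(Y)$ by $w(z,z')=v(z)-v(z')$. By assumption, $w$ does not vanish identically on any component of $C$. So we can choose a nonzero point in the image of each component.

The theta divisor of $J(Y)$ is irreducible, and no nontrivial translation preserves it. Hence there is a translate $\Theta$ that passes through the origin and avoids the chosen points. Then $w^*\Theta-\Delta_Z$ is effective and contains no component of $C$. It follows that $b\leq w^*\Theta\cdot C$.

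We compute this number with the flat K\"ahler form. Over a disk in $Y$ without branch points, let $\alpha^{(1)},\dots,\alpha^{(m)}$ be the branches of the form $\alpha=v^*dz_j$. Then
$$
\sum_{i,i'}|\alpha^{(i)}-\alpha^{(i')}|^2=2m\sum_i|\alpha^{(i)}|^2-2\Bigl|\sum_i\alpha^{(i)}\Bigr|^2 .
$$
Integrate over $Y$ and sum over $j$. The left side gives $w^*\Theta\cdot C$. By \eqref{eq:deg}, the right side gives $2m\|v_*\|^2-2\|v_*\circ h^*\|^2$.
\end{proof}

\begin{theorem}\label{th:crit}
Let $\beta=\rho\circ\beta_0$, where $\rho:Y_0\to Y$ is unramified (possibly the identity). Assume one of the following conditions.
\begin{enumerate}
\item[(i)] For every factorization $X\to Z\to Y_0$ of $\beta_0$ in which $Z\to Y_0$ has degree $m>1$, including the case $Z=X$, the ramification divisor of $Z\to Y_0$ has degree larger than $p(Y_0)m^2/2$.
\item[(ii)] The kernel $P$ of $\Nm_{\beta_0}$ is connected, and $\Hom(P,J(Y_0))=0$.
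\end{enumerate}
Then for all $r$ and $d$ and generic $V\in U(r,d)$, the bundle $\beta_*V$ is polystable. It is stable if $g>1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:indec} it suffices to prove polystability. By Lemma~\ref{le:etale} we may then assume that $Y_0=Y$. Suppose that the generic direct image is not polystable, and take $\chi$ and $\kappa$ from Theorem~\ref{th:chi}.

Under condition (ii), $\chi$ vanishes on $P$. So it factors through $\Nm_\beta$, which is excluded by Theorem~\ref{th:chi}.

Now assume (i). Put $u(x)=\chi(\cO_X(x-x_0))$, and let $Z$ be the normalization of the image of $(\beta,u):X\to Y\times J(Y)$. We get a covering $\pi:X\to Z$ of some degree $e$, a covering $h:Z\to Y$ of degree $m=n/e$, and a map $v:Z\to J(Y)$. They satisfy $\chi=v_*\circ\Nm_\pi$. In particular $m>1$, since $\chi$ does not factor through $\Nm_\beta$. With $\kappa'=\kappa/e$ we have
$$
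v_*\circ h^*=\kappa',\qquad \|v_*\|^2=\|\chi\|^2/e\leq\kappa'g .
$$
By Lemma~\ref{le:cs}, the ramification divisor of $h$ has degree at most
$$
2m\kappa'g-2\kappa'^2g=2g\kappa'(m-\kappa')\leq gm^2/2 .
$$
This contradicts (i).
\end{proof}

\begin{theorem}\label{th:many}
Let $Y$ have genus $g\geq1$, and let $b>gn^2/2$. Then Beauville's conjecture holds, in all ranks and degrees, for every covering in $\cH^{n,b}(Y)$.
\end{theorem}

\begin{proof}
Write $\beta=\rho\circ\beta_0$ with $\rho:Y_0\to Y$ unramified of the largest possible degree $N$. Let $X\to Z\to Y_0$ be a factorization in which $Z\to Y_0$ has degree larger than one. Then $Z\to Y_0$ is ramified. If $X\to Z$ has degree $e$, then some fiber of $\beta$ has at most $n-e$ points. Since $\beta$ is simple, $e=1$.

So condition (i) of Theorem~\ref{th:crit} concerns only $\beta_0$ itself. This covering has degree $n/N$, and its ramification divisor has degree $b$. Since $p(Y_0)=N(g-1)+1\leq Ng$, we have $p(Y_0)(n/N)^2/2\leq gn^2/2<b$.
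\end{proof}

\section{Unstable direct images over elliptic curves}\label{se:unstable}

From now on $Y$ is an elliptic curve. Then $\deg\beta_*V=\deg V+r(1-p(X))$ for a bundle $V$ of rank $r$.

We consider the following situation. Let $A$ be an abelian variety of dimension $s\geq2$, and let $u:X\to A$ be a map such that $u^*:\Pic^0(A)\to J(X)$ has finite kernel. Let $\pi:A\to Y$ be a surjective homomorphism with connected kernel, and put $\beta=\pi\circ u$. We denote by $\eta\in\NS(A)$ the class of a fiber of $\pi$, so that $\deg u^*\eta=n$.

\begin{proposition}\label{pr:unstable}
Let $\Lambda$ be a line bundle on $A$, and let $x\in\Q$ be such that the class $\alpha=c_1(\Lambda)-x\eta$ is ample. Let $V$ be any vector bundle on $X$ of rank $r$ and degree
$$
d=r\bigl(\deg u^*\Lambda+p(X)-1\bigr)+1-s .
$$
Then $\beta_*V$ has a subsheaf of slope at least $x$, whereas the slope of $\beta_*V$ is
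$$
x+\frac1n\Bigl(\deg u^*\alpha-\frac{s-1}r\Bigr).
$$
In particular, $\beta_*V$ is not semistable if $\deg u^*\alpha<(s-1)/r$.
\end{proposition}

\begin{proof}
The slope of $\beta_*V$ is $(r\deg u^*\Lambda+1-s)/rn$, and $\deg u^*\Lambda=\deg u^*\alpha+nx$. This gives the stated value. The subsheaf is found in two steps.

We first show that there is a $P\in\Pic^0(A)$ with
\begin{equation}\label{eq:step1}
\Hom\bigl(u^*(\Lambda\otimes P),V\bigr)\neq0 .
\end{equation}
This is the Chern class argument of Kempf and of Kleiman and Laksov (cf.\ \cite[Chapters~VII and~VIII]{acgh}). As $P$ varies, the cohomology of $V\otimes u^*(\Lambda\otimes P)^{-1}$ is computed by a complex $\cF^0\to\cF^1$ of vector bundles on $\Pic^0(A)$. The Euler characteristic of these bundles on $X$ is $1-s$. By the Grothendieck--Riemann--Roch theorem,
$$
\ch(\cF^1)-\ch(\cF^0)=(s-1)+r\theta ,
$$
where the pull back $\theta$ of $\Theta_X$ is ample. If \eqref{eq:step1} failed for every $P$, then $\cF^1/\cF^0$ would be a vector bundle of rank $s-1$ with total Chern class $e^{r\theta}$. This is impossible, since $\theta^s>0$.

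In the second step we follow Raynaud \cite{ra}. Write $x=a/N$ with $N>0$. Choose an isogeny $\rho:Y'\to Y$ of degree $N$, and a line bundle $M$ of degree $-a$ on $Y'$. By Lemma~\ref{le:etale}, the bundle $W=\rho_*M$ is semistable of slope $-x$. We claim that
\begin{equation}\label{eq:step2}
H^0\bigl(X,\beta^*W\otimes u^*(\Lambda\otimes P)\bigr)\neq0\qquad\text{for all }P\in\Pic^0(A).
\end{equation}

The fiber product $A'=A\times_YY'$ is an abelian variety, because $\pi$ has connected fibers. Let $q:A'\to A$ and $\pi':A'\to Y'$ be the projections. Let $u':X'=X\times_YY'\to A'$ be the map induced by $u$. The line bundle $\cM=q^*\Lambda\otimes\pi'^*M$ has class $q^*\alpha$. So it is ample, and it has a nonzero section. A general translate of this section does not vanish identically on $u'(X')$. The translates of $\cM$ are precisely the bundles $\cM\otimes P'$ with $P'\in\Pic^0(A')$. Hence
$$
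H^0\bigl(X',u'^*(\cM\otimes P')\bigr)\neq0
$$
for general $P'$, and by semicontinuity for all $P'$. For $P'=q^*P$ this space is the one in \eqref{eq:step2}, by base change and the projection formula.

Combining \eqref{eq:step1} and \eqref{eq:step2}, we get
$$
\Hom(W^*,\beta_*V)=H^0(X,\beta^*W\otimes V)\neq0 .
$$
The bundle $W^*$ is semistable of slope $x$. So the image of a nonzero homomorphism $W^*\to\beta_*V$ has slope at least $x$.
\end{proof}

The class $\alpha$ must be ample and of small degree, and it must be integral modulo $\Q\eta$. We now show that such a class almost always exists.

A covering of an elliptic curve by $X$ is called \emph{primitive} if it does not factor through an isogeny of degree larger than one. Equivalently, its norm map has connected kernel. We identify two such coverings if they differ by an isomorphism of the targets. The primitive coverings then correspond to the abelian subvarieties of codimension one in $J(X)$.

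\begin{theorem}\label{th:almostall}
Fix $X$ and $r\geq1$. For all but finitely many primitive coverings $\beta$ of elliptic curves by $X$, there is an integer $d$ such that $\beta_*V$ is not semistable for any bundle $V$ of rank $r$ and degree $d$.
\end{theorem}

\begin{proof}
Suppose that the conclusion fails for infinitely many distinct coverings $\beta_i:X\to Y_i$. Let $K_i\subset J(X)$ be the kernel of the norm map of $\beta_i$, and let $\eta_i\in\NS(J(X))$ be its class. Choose a subspace $S\subset\NS(J(X))_\Q$ of the least possible dimension that contains infinitely many $\eta_i$, and discard the other coverings. Then the $\eta_i$ span $S$, and every proper subspace of $S$ contains only finitely many of them.

Let $A$ be the quotient of $J(X)$ by the identity component of $\bigcap_iK_i$, and let $u:X\to A$ be the induced map. We have $s=\dim A\geq2$, since the $K_i$ are distinct. For suitable origins, $\beta_i=\pi_i\circ u$, where $\pi_i:A\to Y_i$ is a homomorphism with connected kernel. So we can regard $S$ as a subspace of $\NS(A)_\Q$. The kernels of finitely many $\pi_i$ already have finite intersection, and the sum of the corresponding classes $\eta_i$ is ample on $A$. Therefore
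$$
\Omega=\{\alpha\in S\otimes\R\mid\alpha\text{ is ample on }A,\ \deg u^*\alpha<(s-1)/r\}
$$
is a nonempty open subset of $S\otimes\R$.

Consider the lattice $\Gamma=S\cap\NS(A)$ and the compact torus $(S\otimes\R)/\Gamma$. The line $\R\eta_i$ maps onto a closed circle in this torus. A nontrivial character of the torus is given by a nonzero rational linear form on $S$, and it is trivial on the $i$-th circle only if this form vanishes at $\eta_i$. That happens for only finitely many $i$. By Weyl's criterion, the Haar measures of the circles converge weakly to the Haar measure of the torus. Hence, for large $i$, the $i$-th circle meets the image of $\Omega$.

This means that $\gamma-x\eta_i\in\Omega$ for some $\gamma\in\Gamma$ and $x\in\R$. Since $\Omega$ is open, we may take $x\in\Q$. Proposition~\ref{pr:unstable}, applied to a line bundle of class $\gamma$, shows that the conclusion holds for $\beta_i$. This is a contradiction.
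\end{proof}

\begin{theorem}\label{th:dich}
Let $Y$ be an elliptic curve, and let $X$ be a compact Riemann surface with $p(X)>1$. The following are equivalent.
\begin{enumerate}
\item[(a)] Beauville's conjecture holds for all coverings $X\to Y$.
\item[(b)] It holds for line bundles, for all coverings $X\to Y$.
\item[(c)] There is no surjective homomorphism $J(X)\to Y\times Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). If (c) fails, then $J(X)$ has infinitely many abelian subvarieties of codimension one whose quotient is isogenous to $Y$. By Theorem~\ref{th:almostall}, one of the corresponding primitive coverings violates the conjecture for line bundles. By Lemma~\ref{le:etale}, so does its composition with an isogeny onto $Y$. So (b) implies (c).

Assume (c). Write a covering $X\to Y$ as $\rho\circ\beta_0$, with $\beta_0:X\to Y_0$ primitive and $\rho$ unramified. The kernel $P$ of $\Nm_{\beta_0}$ is connected, and $J(X)$ is isogenous to $P\times Y$. Hence $\Hom(P,J(Y_0))=0$, and Theorem~\ref{th:crit} gives (a).
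\end{proof}

For instance, the conjecture fails for the Klein quartic and for the curve $w^2=z^5-z$ of genus two, whose Jacobians are isogenous to powers of an elliptic curve.

\section{Counterexamples in the Hurwitz spaces}\label{se:examples}

We finally exhibit counterexamples with simple branching over every elliptic curve.

\begin{theorem}\label{th:simple}
Let $Y$ be an elliptic curve, and let $r\geq1$, $c\geq5$ and $m>rc$ be integers. Put
$$
n=c(m^2+1),\qquad b=2c^2,\qquad d=rc(c-m)-1 .
$$
Then $\cH^{n,b}(Y)$ contains a covering $\beta:X\to Y$ such that $\beta_*V$ is not semistable for any bundle $V$ of rank $r$ and degree $d$ on $X$.
\end{theorem}

\begin{proof}
Let $A=Y\times Y$, with projections $p_1$ and $p_2$. The homomorphism $\pi=p_1+mp_2$ has connected kernel, and $p_2$ maps each of its fibers isomorphically onto $Y$. Let $\eta_1$, $\eta_2$ and $\eta$ be the classes of the fibers of $p_1$, $p_2$ and $\pi$. Then
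$$
\eta_1\cdot\eta_2=1,\qquad\eta_1\cdot\eta=m^2,\qquad\eta_2\cdot\eta=1 .
$$

Let $X$ be a smooth member of the linear system of $p_1^*\cO_Y(c\cdot0)\otimes p_2^*\cO_Y(c\cdot0)$, let $u$ be the inclusion, and let $\beta=\pi|_X$. The curve $X$ is ample, so it is connected and $u^*$ is injective on $\Pic^0(A)$. The degree of $\beta$ is $X\cdot\eta=n$. Its ramification divisor has degree $2p(X)-2=X^2=b$.

The pull back of the class of a point is a quadratic function of the homomorphism. So $\eta=\eta_1+m\zeta+m^2\eta_2$ for an integral class $\zeta$. Hence there is a line bundle $\Lambda$ with
$$
c_1(\Lambda)=(\eta_1-\eta)/m,\qquad \deg u^*\Lambda=(c-n)/m=-cm .
$$
For a small rational number $\varepsilon>0$ put $x=-1/m-\varepsilon$. Then
$$
\alpha=c_1(\Lambda)-x\eta=\eta_1/m+\varepsilon\eta
$$
is ample, and $\deg u^*\alpha=c/m+\varepsilon n<1/r$. Proposition~\ref{pr:unstable} applies with $s=2$ and with the degree $r(-cm+c^2)-1=d$. So far we have used neither $c\geq5$ nor any generality of $X$, and we have proved the statement made in the introduction.

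It remains to choose $X$ so that $\beta$ is simple. Let $D$ be an effective divisor of degree at most four on a fiber of $\pi$. Since $c\geq5$, the sections of $p_2^*\cO_Y(c\cdot0)$ restrict surjectively to $D$. Also, $p_1^*\cO_Y(c\cdot0)$ has a section without zeros on $D$. So containing $D$ imposes $\deg D$ independent conditions on $X$. The divisors $3z$ on the fibers of $\pi$ form a family of dimension two, and the divisors $2z+2z'$ form a family of dimension three. A general $X$ is therefore smooth and contains none of them, which means that $\beta$ is simple.
\end{proof}

\end{document}
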